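\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,a4wide}
\usepackage[shortlabels]{enumitem}
\newcommand{\K}{\mathcal K}
\newcommand{\A}{\mathcal A}
\newcommand{\LL}{\mathcal L}
\newcommand{\D}{\mathcal D}
\newcommand{\B}{\mathcal B}
\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\M}{\mathcal M}
\newcommand{\QA}{\mathfrak A}
\newcommand{\QN}{\mathcal{QN}}
\newcommand{\SK}{\mathcal{SK}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Lat}{Lat}
\DeclareMathOperator{\aco}{aco}
\DeclareMathOperator{\dist}{dist}
\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{ex}[thm]{Example}
\newtheorem{fact}[thm]{Fact}
\newtheorem{remark}[thm]{Remark}
\newtheorem{qu}[thm]{Question}
\numberwithin{equation}{section}

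\title[Prescribing closed ideals of compact operators]{Prescribing the closed ideals between the approximable and the compact operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine which lattices occur as the lattice of closed ideals of $\LL(X)$ between $\A(X)$ and $\K(X)$ for a closed subspace $X\subset c_0$: they are exactly the invariant subspace lattices of sets of operators on separable Banach spaces. We also prove the following about $\QA_X=\K(X)/\A(X)$: (i) every separable Banach space with the zero product, and every finite-dimensional nilpotent algebra, is isomorphic to $\QA_X$ for some $X\subset c_0$; (ii) every closed radical algebra of compact operators on a separable complex Hilbert space is isomorphic to some $\QA_X$; (iii) for a single space $X\subset c_0$ and all $p>2$, the quasi $p$-nuclear and the Sinha-Karn $p$-compact operators yield two incomparable families of nilpotent closed ideals of $\QA_X$, each ordered like the non-empty subsets of $\mathbb N$.
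\end{abstract}
\maketitle

\section{Introduction}

Let $X$ be a Banach space over $\mathbb K=\mathbb R$ or $\mathbb C$, and let $\A(X)\subset\K(X)\subset\LL(X)$ be the algebras of approximable, compact and bounded operators on $X$. We study the quotient $\QA_X=\K(X)/\A(X)$ and the lattice
\[
\mathfrak L_X:=\{\J\mid \J\text{ is a closed two-sided ideal of }\LL(X)\text{ and }\A(X)\subset\J\subset\K(X)\}.
\]
Both are trivial if $X$ has the approximation property (AP). Each member of $\mathfrak L_X$ determines a closed ideal of $\QA_X$.

Prompted by questions of Dales, Tylli and Wirzenius \cite{TW22} found the first non-trivial closed ideals of $\QA_X$. Their examples include an uncountable family, whose non-trivial members are, however, not ideals of $\LL(X)$; see \cite{TW26} for recent work on such subideals. The main theorem of Wirzenius \cite[Theorem 5.7]{W} provides, for each $2<p<\infty$, a closed subspace $X\subset c_0$ such that $\mathfrak L_X$ contains two incomparable countably infinite chains, nilpotent modulo $\A(X)$. One lies in the closure of the quasi $p$-nuclear operators $\QN_p(X)$, the other in that of the Sinha-Karn $p$-compact operators $\SK_p(X)$. These results exhibit some of the ideals but do not list all of them. As far as we know, no non-zero algebra $\QA_X$ has been identified, and \cite[Remark 4.2]{W} leaves open whether $\QA_X$ can be non-zero and nilpotent. Very recently Aznay and Chabbabi \cite{AC} solved \cite[Problem 1.e.9]{LT} by constructing a space of Pisier type which fails the AP although $\QA_X=\{0\}$.

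Our main theorem (Theorem \ref{main}) settles the question of the possible lattices for subspaces of $c_0$. Given a separable Banach space $U$ and a set $\M\subset\LL(U)$, it produces $X\subset c_0$ such that $\QA_X$ is isomorphic to $U$ with the zero product, and such that the members of $\mathfrak L_X$ correspond \emph{exactly} to the closed $\M$-invariant subspaces of $U$. No other lattices can occur, even if one only assumes that $X^*$ is separable. For instance, $\mathfrak L_X$ can be the power set $\mathcal P(\mathbb N)$, the interval $[0,1]$, or any finite distributive lattice.

Section \ref{s2} contains the probabilistic input. In Section \ref{s3} we build spaces on which every compact operator is an approximable perturbation of a block diagonal one. Two classical ideas enter here: Enflo's comparison of normalised traces on consecutive blocks \cite{E}, and the scarcity of operators on Gluskin's random spaces \cite{G}, as developed by Szarek \cite{Sz} and Mankiewicz \cite{M}. The new step is the finite-rank approximation in Proposition \ref{cut}. The main theorem is proved in Section \ref{s4}, and in Section \ref{s5} the same construction realises radical algebras with non-trivial products.

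In Section \ref{s6}, which is independent of the earlier ones, we return to the setting of \cite[Theorem 5.7]{W}. We replace its two countable chains by two copies of $\mathcal P(\mathbb N)$, which is the largest possible order structure, on one space that works for all $p>2$. Section \ref{s7} gives a subspace of $c_0$ without the AP for which $\QA_X=\{0\}$, and states what remains open.

\section{Preliminary results}\label{s2}

On $\mathbb K^d$ we use the Euclidean norm $|\cdot|$ and the bilinear form $\la h,h'\ra=\sum_l h_lh'_l$. We write $A^t$ for the transpose of a matrix $A$, and $\tau(A)=d^{-1}\operatorname{tr}A$. The absolutely convex hull is denoted by $\aco$.

\begin{lem}\label{count}
Let $\Omega\subset\mathbb R^d$ consist of unit vectors with $|\la w,w'\ra|\le\eta^2/2$ for $w\ne w'$, and let $h\in\mathbb K^d$. Then $|\la h,w\ra|\le\eta|h|$ for all but at most $2\eta^{-2}$ vectors $w\in\Omega$.
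\end{lem}
\begin{proof}
If $w_1,\dots,w_k$ violate the inequality, then for suitable unimodular scalars $\theta_j$ we have $k^2\eta^2\le|\sum_j\theta_jw_j|^2\le k+k^2\eta^2/2$.
\end{proof}

\begin{lem}\label{random}
Let $N$ be a sufficiently large integer, $d=N^8$ and $m\le e^N$. There is a set $\Omega$ of $m$ unit vectors in $\mathbb R^d$ such that:
\begin{enumerate}[(i)]
\item $|\la w,w'\ra|\le N^{-3}$ for distinct $w,w'\in\Omega$;
\item for every operator $A$ on $\mathbb K^d$, all but at most $N^{20}$ vectors $w\in\Omega$ satisfy
\[|\la Aw,w'\ra-\delta_{w,w'}\tau(A)|\le\|A\|/N\quad\text{for all }w'\in\Omega.\]
\end{enumerate}
\end{lem}
\begin{proof}
Choose $w_1,\dots,w_m$ independently and uniformly on the sphere. By concentration on the sphere \cite[Chapter 2]{MS} there are absolute constants $C,c>0$ such that
\[\mathbb P\big(|\la Aw_i,w_j\ra-\delta_{ij}\tau(A)|>\eta\big)\le Ce^{-c\eta^2d}\]
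for each contraction $A$ and all $i,j$. In particular, (i) fails with probability at most $Cm^2e^{-cN^2}$.

Fix a $1/(4N)$-net of the contractions with at most $(9N)^{2d^2}$ elements. Call $(i,j)$ \emph{bad} for $A$ if the deviation above exceeds $1/(2N)$; we allow $i=j$. Pairs with disjoint sets of indices are bad independently. Hence the probability that some $A$ in the net has $N^{17}$ disjoint bad pairs is at most
\[(9N)^{2N^{16}}\big(Cm^2e^{-cN^6/4}\big)^{N^{17}}.\]
Both bounds tend to $0$, so we may fix an outcome for which neither event occurs.

Let $A$ belong to the net. A maximal disjoint family of bad pairs gives a set $I$ of at most $2N^{17}$ indices that meets every bad pair. If $(i,j)$ is bad and $i\notin I$, then $j\in I$ and $|\la w_i,A^tw_j\ra|>1/(2N)$. By Lemma \ref{count}, each $j$ admits at most $8N^2$ such $i$. Thus at most $2N^{17}(1+8N^2)\le N^{20}$ indices occur as the first entry of a bad pair. Passing from the net to an arbitrary contraction changes the deviations by at most $1/(2N)$.
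\end{proof}

For the rest of the paper we put
\[\kappa_n=2^{10n^2},\qquad M_n=2^{9n^2},\qquad N_{n+1}=N_n^{100},\qquad m_n=N_{n+1}^{21},\qquad H_n=\mathbb K^{N_n^8}.\]
Here $N_1$ is so large that, for every $n\ge1$, we have $4\kappa_{n+1}^4\le N_n$ and Lemma \ref{random} applies with $N=N_n$ and $m=3m_n$. Let $\Omega_n\subset H_n$ be the resulting set. Select pairwise distinct vectors
\[u_{n,i}\in\Omega_n,\qquad v_{n,i}\in\Omega_{n+1}\qquad(n\ge1,\ 1\le i\le m_n).\]
At least $m_n$ vectors of $\Omega_n$ are not selected; we call them \emph{spare}.

\begin{lem}\label{lowrank}
Let $N=N_n$ and let $A$ be an operator of rank at most $N^{10}$ from $H_{n+1}$ into a Hilbert space. Then $|Aw|\le\|A\|/N$ for all but at most $2N^{22}$ vectors $w\in\Omega_{n+1}$.
\end{lem}
\begin{proof}
Apply Lemma \ref{count} with $\eta=N^{-6}$ to each coordinate of $A$ in an orthonormal basis of its range.
\end{proof}

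\section{Reduction to diagonal operators}\label{s3}

Let $Y$ be a Banach space and let $E=Y^*$ have closed unit ball $B_E$. A \emph{body} is the dual unit ball of an equivalent norm on $Y$. For a body $B$ we write $\|\cdot\|_B$ both for its norm on $E$ and for the associated operator norm. A sequence $(B_n,C_n)_{n\ge1}$ of pairs of bodies is \emph{admissible} if the following hold.
\begin{enumerate}
\item[(A1)] $\kappa_n^{-1}B_E\subset B_n$ and $B_n\cup B_{n+1}\subset C_n\subset\kappa_nB_E$ for all $n$.
\item[(A2)] For $n$ in some infinite set $\mathcal N\subset\mathbb N$ there are weak$^*$-continuous operators $P_n$ on $E$, of rank at most $\kappa_n$, with $\|P_n\|_{B_k}\le2$ and $\|P_n\|_{C_k}\le2$ for $k\le n+1$. Moreover, the $P_n$ and their preadjoints converge strongly to the identities of $E$ and $Y$.
\end{enumerate}
The \emph{atoms of level $n$} are the tensors
\[x\otimes h\quad(x\in B_n,\ h\in H_n,\ |h|\le1)\qquad\text{and}\qquad x\otimes(u_{n,i}+v_{n,i})\quad(x\in C_n,\ i\le m_n).\]
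Those of the second kind are called \emph{links} with label $(n,i)$. The \emph{associated space} $X$ is the completion of the algebraic direct sum $\bigoplus_nY\otimes H_n$ under
\[\|\xi\|=\sup\{|\la\xi,g\ra|\mid g\text{ is an atom}\}.\]

By definition $X$ embeds isometrically into a $c_0$-sum. For each $n$ this sum has one summand with dual $E_n:=(E,\|\cdot\|_{B_n})\widehat\otimes_\pi H_n$, and $m_n$ summands with dual $(E,\|\cdot\|_{C_n})$. By the Hahn-Banach theorem every $z\in Z:=X^*$ can be written as
\begin{equation}\label{rep}
z=\sum_n\Big(z_n+\sum_ix_{n,i}\otimes(u_{n,i}+v_{n,i})\Big),\qquad\sum_n\Big(\|z_n\|_{E_n}+\sum_i\|x_{n,i}\|_{C_n}\Big)=\|z\|.
\end{equation}
So $B_Z$ is the closed convex hull of the atoms, and the vectors supported on finitely many levels are dense in $Z$. The inclusion $E_n\to Z$ is contractive. We let $\pi_n:Z\to E_n$ be the restriction to $Y\otimes H_n$.

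\begin{remark}\label{c0}
By (A2) the space $E$ is separable, and hence so is $X^*$. Suppose that $\dim Y<\infty$, or that each $B_n$ and $C_n$ is the closed absolutely convex hull of a weak$^*$-null sequence. Then each summand above embeds isometrically into a $c_0$-sum of finite-dimensional spaces. Consequently $X$ is isomorphic to a closed subspace of $c_0$.
\end{remark}

It is convenient to work on $Z$. Let $\LL_*$, $\K_*$ and $\A_*$ consist of the adjoints of the operators in $\LL(X)$, $\K(X)$ and $\A(X)$. For $s\in\LL(E)$ let $\gamma_n(s)$ be the least $c\ge0$ with $sC_n\subset c(B_n+B_{n+1})$. For a sequence $t=(t_n)$ of weak$^*$-continuous operators on $E$ put
\[|t|_n=\max\{\|t_n\|_{B_n},\ \|t_n\|_{C_n},\ \gamma_n(t_{n+1}-t_n)\},\qquad\|t\|=\sup_n|t|_n.\]
Let $\D=\{t\mid\|t\|<\infty\}$. Let $\D_0$ consist of the sequences of compact operators with $|t|_n\to0$, and let $\D_{00}$ be the closure of the set of eventually zero members of $\D_0$. Removing the first $n$ terms of $t\in\D_0$ shows that
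\begin{equation}\label{trunc}
\dist(t,\D_{00})\le\gamma_n(t_n)+\sup_{k\ge n}|t|_k\qquad\text{for every }n.
\end{equation}

For $S\in\LL_*$, $x\in E$ and $f\in Y$ define $S_{k,l}[x,f]:H_k\to H_l$ by
\[\la S_{k,l}[x,f]h,h'\ra=\la f\otimes h',S(x\otimes h)\ra.\]
The \emph{diagonal part} $\Delta S=(t_n)$ is given by $\la f,t_nx\ra=\tau(S_{n,n}[x,f])$. Each $t_n$ is a finite average of compressions of $S$. It is therefore weak$^*$-continuous, and it is compact if $S$ is. Finally, put $X_n=Y\otimes(H_n\oplus H_{n+1})\subset X$ and
\[\eps_n(S)=\sup\{|\la\xi,Sg\ra|\mid\xi\in B_{X_n},\ g\text{ is an atom of level }n\text{ or }n+1\}.\]

\begin{prop}\label{diag}
\begin{enumerate}[(i)]
\item For $t\in\D$ the operator $D_t=\bigoplus_nt_n\otimes I_{H_n}$ belongs to $\LL_*$, with $\|D_t\|\le4\|t\|$ and $\Delta D_t=t$.
\item $|\Delta S|_n\le2\eps_n(S)\le2\|S\|$ for all $S\in\LL_*$ and all $n$.
\item The map $t\mapsto D_t$ takes $\D_0$ into $\K_*$ and $\D_{00}$ into $\A_*$. The map $\Delta$ takes $\K_*$ into $\D_0$ and $\A_*$ into $\D_{00}$.
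\end{enumerate}
\end{prop}
\begin{proof}
Fix $n$ and write $u_i=u_{n,i}$, $v_i=v_{n,i}$, $N=N_n$ and $\kappa=\kappa_{n+1}$.

(i) For $x\in C_n$ write $(t_{n+1}-t_n)x=b+b'$ with $b\in|t|_nB_n$ and $b'\in|t|_nB_{n+1}$. Then
\[D_t\big(x\otimes(u_i+v_i)\big)=(t_nx+b)\otimes(u_i+v_i)-b\otimes u_i+b'\otimes v_i.\]
It follows that $\|D_tg\|\le4|t|_n$ for all atoms $g$ of level $n$. So the preadjoints of the $t_n$ define an operator on $X$ of norm at most $4\|t\|$, and its adjoint is $D_t$.

(ii) Put $t=\Delta S$ and $\eps=\eps_n(S)$, and let $x\in C_n$. Consider pairs $f,f'\in Y$ of two kinds: either $|f|\le1$ on $C_n$ and $f'=0$, or $|f'|\le1$ on $B_n+B_{n+1}$ and $f=-f'$. Let $\psi_i=f\otimes u_i+f'\otimes v_i$. Then $|\la\psi_i,g\ra|\le1$ if the atom $g$ is not a link, or is a link with label $(n,i)$. For the other links Lemma \ref{random}.(i) gives the bound $2\kappa^2N^{-3}\le1$. Hence $\|\psi_i\|\le1$, and therefore
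\begin{align*}
\eps\ge\big|\la S_{n,n}[x,f]u_i,u_i\ra&+\la S_{n+1,n+1}[x,f']v_i,v_i\ra\\
&+\la S_{n+1,n}[x,f]v_i,u_i\ra+\la u_i,S_{n,n+1}[x,f']^tv_i\ra\big|.
\end{align*}
By (A1) the four operators have norm at most $\kappa^4\eps$. Apply Lemma \ref{random}.(ii) to the first two and Lemma \ref{lowrank} to the last two. This excludes at most $N^{20}+N_{n+1}^{20}+4N^{22}<m_n$ values of $i$, and any other value yields
\[|\la f,t_nx\ra+\la f',t_{n+1}x\ra|\le\eps+4\kappa^4\eps/N\le2\eps.\]
By the bipolar theorem, the two kinds of pairs give $\|t_n\|_{C_n}\le2\eps$ and $\gamma_n(t_{n+1}-t_n)\le2\eps$.

Now let $x\in B_n$ and let $|f|\le1$ on $B_n$. Pick a spare $w\in\Omega_n$ that is not exceptional for $S_{n,n}[x,f]$ in Lemma \ref{random}.(ii). Then $\|f\otimes w\|\le1$, and so $|\la f,t_nx\ra|\le\eps+\kappa^4\eps/N\le2\eps$.

(iii) Let $t\in\D_0$. By the estimate in (i), the composition of $D_t$ with the quotient map onto $Z$ given by \eqref{rep} is a norm convergent series of compact operators. Thus $D_t$ is compact. If $t$ is eventually zero, then $D_t\in\A_*$, since $Y$ has the AP by (A2).

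Conversely, if $S\in\K_*$, then
\begin{equation}\label{tail}
\sup\{\|Sg\|\mid g\text{ is an atom of level at least }n\}\to0\quad\text{as }n\to\infty,
\end{equation}
because atoms whose levels tend to infinity form a bounded weak$^*$-null sequence. So $\Delta S\in\D_0$ by (ii). Finally, each $S\in\A_*$ is a limit of finite-rank operators involving only finitely many levels, and their diagonal parts are eventually zero.
\end{proof}

The next proposition is the core of the paper. One cannot simply truncate $S$ after level $n$, since this separates $u_{n,i}$ from $v_{n,i}$ and may greatly increase the norm. We show that it is enough to keep a small set of links intact, where the set depends on $S$.

\begin{prop}\label{cut}
If $S\in\K_*$ and $\Delta S=0$, then $S\in\A_*$.
\end{prop}
\begin{proof}
Assume that $\|S\|\le1$ and fix $\eps>0$. By \eqref{tail} there is $n_0$ such that $\|Sg\|\le\eps$ for all atoms of level at least $n_0$. Let $n\in\mathcal N$ be large, and write $N=N_n$, $P=P_n$, $u_i=u_{n,i}$ and $v_i=v_{n,i}$.

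The notation $a\lesssim b$ means that $a\le\kappa_{n+1}^cb$, where $c$ is independent of $n$ and of all choices below. We write $o(1)$ for a scalar or vector of norm $\lesssim N^{-1/2}$. Every fixed power of $\kappa_{n+1}$ is eventually smaller than any given positive power of $N$, so such terms tend to $0$ uniformly. Using an Auerbach basis of $PE$, write
\[Px=\sum_r\la f_r,x\ra e_r,\]
with at most $\kappa_n$ terms, where $\|e_r\|=1$, $f_r\in Y$ and $\|f_r\|\lesssim1$.

Call $J\subset\{1,\dots,m_n\}$ \emph{small} if $|J|\le N^{100}$. For small $J$ define
\[R_Jh=\sum_{j\in J}\la h,v_j\ra v_j\quad(h\in H_{n+1}),\qquad Q_J=\sum_{k\le n}(P\otimes I)\pi_k+(P\otimes R_J)\pi_{n+1}.\]
Then $Q_J$ is a weak$^*$-continuous finite-rank operator on $Z$. Distinct vectors of $\Omega_{n+1}$ have inner product at most $N^{-300}$ in modulus. Hence $\|R_J\|\le2$, $|R_Jv_j-v_j|\le N^{-200}$ for $j\in J$, and $|R_Jw|\le N^{-200}$ for all other $w\in\Omega_{n+1}$. Together with (A2) this gives:
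\begin{enumerate}[(a)]
\item if $g=x\otimes(u_j+v_j)$ is a link of level $n$ with $j\notin J$, then $Q_Jg=Px\otimes u_j+o(1)$;
\item for every other atom $g$ we have $Q_Jg=4g'+o(1)$, where $g'$ is an atom (possibly $0$) of the same level as $g$.
\end{enumerate}

\medskip
\textbf{Step 1.} \emph{Claim.} For every subspace $V\subset Z$ with $\dim V\le N^{30}$ there is a small set $J$ such that $\|Q_Jz\|\le5\|z\|$ for all $z\in V$.
\smallskip

Let $(\zeta_l)$ be an Auerbach basis of $V$. Let $J$ consist of those $j$ for which $|\la f_r\otimes v_j,\zeta_l\ra|>N^{-32}$ for some $r$ and $l$. Lemma \ref{count} gives $|J|\lesssim N^{30}N^{64}$. Fix $z\in B_V$. Then
\begin{equation}\label{offJ}
|\la f_r\otimes v_j,z\ra|\le N^{-2}\qquad\text{for all }r\text{ and all }j\notin J.
\end{equation}
Represent $z$ as in \eqref{rep} and put $x_j=x_{n,j}$. Form the small set $J'$ by adding to $J$ the at most $N$ indices with $\|x_j\|_{C_n}>1/N$. By \eqref{offJ},
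\[(Q_{J'}-Q_J)z=\sum_{j\in J'\setminus J}\sum_r\la f_r\otimes v_j,z\ra\,e_r\otimes v_j=o(1).\]
By (a) and (b),
\[\|Q_{J'}z\|\le4+o(1)+\Big\|\sum_re_r\otimes\sum_{j\notin J'}\la f_r,x_j\ra u_j\Big\|.\]
For fixed $r$ the scalars $c_j=\la f_r,x_j\ra$, $j\notin J'$, satisfy $\sum|c_j|\lesssim1$ and $\max|c_j|\lesssim1/N$. Hence $|\sum c_ju_j|^2\le\sum|c_j|^2+N^{-3}(\sum|c_j|)^2\lesssim1/N$. The last term above is thus $o(1)$, and the claim follows.

\medskip
\textbf{Step 2.} \emph{Claim.} There is a set $J_0$ with $|J_0|\le N^{25}$ such that
\[\|Q_JS(Px\otimes u_i)\|\le12\eps+o(1)\]
for all $i\notin J_0$, all $x\in C_n$ and \emph{all} small sets $J$.
\smallskip

Put $A^k_{rs}=S_{n,k}[e_r,f_s]$ and $\widetilde A^k_{rs}=S_{n+1,k}[e_r,f_s]$ for $k\le n+1$. These operators have norm $\lesssim1$. Let $\Pi_n$ be the identity of $H_n$. Let $\Pi_{n+1}$ be the orthogonal projection of $H_{n+1}$ onto the span of the real and imaginary parts of the ranges of all $A^{n+1}_{rs}$. Both projections have rank at most $N^{10}$. Outside a set $J_0$ of $\lesssim N^{24}$ indices $i$ we have, for all $r$ and $s$,
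\begin{align}
|A^k_{rs}u_i|&=o(1)&&(k<n),\label{g1}\\
|\la A^k_{rs}u_i,w\ra|&\lesssim1/N&&(k=n,n+1,\ w\in\Omega_k),\label{g2}\\
|\Pi_k\widetilde A^k_{rs}v_i|&\lesssim1/N&&(k=n,n+1).\label{g3}
\end{align}
Indeed, for \eqref{g1} apply Lemma \ref{count} with $\eta=1/N$ to each of the at most $N^{8/100}$ coordinates of $A^k_{rs}$. For $k=n$, \eqref{g2} is Lemma \ref{random}.(ii), since $\tau(A^n_{rs})=0$ by the hypothesis $\Delta S=0$. For $k=n+1$, Lemma \ref{lowrank} applied to $(A^{n+1}_{rs})^t$ gives \eqref{g2} for every $i$, except for $2N^{22}$ vectors $w$. By Lemma \ref{count}, each of these vectors excludes at most $2N^2$ indices. Finally, \eqref{g3} is Lemma \ref{lowrank}.

Fix $i\notin J_0$ and $x\in C_n$. Put $z=S(Px\otimes u_i)$ and
\[z^k=(P\otimes I)\pi_kz=\sum_se_s\otimes h^k_s,\qquad\text{where }h^k_s=\sum_r\la f_r,x\ra A^k_{rs}u_i.\]
By \eqref{g1} we have $\sum_{k<n}z^k=o(1)$. Let $k\in\{n,n+1\}$. Let $G$ be the real positive semidefinite matrix with $\la Gh,h\ra=\sum_s|\la h^k_s,h\ra|^2$ for real $h\in H_k$, and let $R$ be its spectral projection for $[1/N,\infty)$. Then $R=R\Pi_k$ and $|h^k_s-Rh^k_s|^2\le2/N$. Moreover, by \eqref{g2},
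\[|Rw|^2\le N\la Gw,w\ra\lesssim1/N\qquad(w\in\Omega_k).\]
So the operator $\Theta=(P\otimes R)\pi_k:Z\to E_k$ is $o(1)$ on all links. On the other atoms it is bounded by $2$, whence $\|\Theta\|\le2$.

We have $\Theta z=z^k+o(1)$, and $\Theta S(Px\otimes v_i)=o(1)$ by \eqref{g3}. As $Px\otimes(u_i+v_i)$ is twice an atom of level $n$, we obtain
\[\|z^k\|_{E_k}\le\big\|\Theta S\big(Px\otimes(u_i+v_i)\big)\big\|_{E_k}+o(1)\le4\eps+o(1).\]
The claim follows, because $Q_Jz=\sum_{k\le n}z^k+(I\otimes R_J)z^{n+1}$ and $\|R_J\|\le2$.

\medskip
\textbf{Step 3.} \emph{Claim.} $\dist(S,\A_*)\le22\eps$.
\smallskip

Fix, independently of $n$, a finite $\eps$-net $F$ for $S(B_Z)$ whose members are supported on finitely many levels. The span $V$ of $F$ and $SQ_{J_0}Z$ has dimension at most $N^{30}$ for large $n$. Choose $J$ for $V$ by Step 1 and put $S'=Q_JSQ_{J_0}\in\A_*$. It suffices to show that $\|Sg-S'g\|\le22\eps$ for every atom $g$.

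Suppose first that $g$ has level at least $n_0$, so that $\|Sg\|\le\eps$. If (b) applies to $g$ and $J_0$, then $\|SQ_{J_0}g\|\le4\eps+o(1)$, and Step 1 gives $\|S'g\|\le20\eps+o(1)$. Otherwise $g=x\otimes(u_i+v_i)$ with $i\notin J_0$, and
\[S'g=Q_JS(Px\otimes u_i)+Q_JSQ_{J_0}(x\otimes v_i).\]
Since $Q_{J_0}(x\otimes v_i)=o(1)$, Steps 1 and 2 give $\|S'g\|\le12\eps+o(1)$.

Suppose next that $g$ has level less than $n_0$. Then $Q_{J_0}g=(P\otimes I)g$. By (A2) the vectors $g-Q_{J_0}g$ are bounded and tend weak$^*$ to $0$ as $n\to\infty$, uniformly in such $g$. Since $S\in\K_*$, we get $\|Sg-SQ_{J_0}g\|\le\eps$ for large $n$. Also $\|z-Q_Jz\|\le\eps$ for all $z\in F$ and large $n$, again by (A2). Choosing $z\in F$ with $\|Sg-z\|\le\eps$, we find
\[\|Sg-S'g\|\le2\eps+\|Q_J(z-SQ_{J_0}g)\|\le12\eps.\qedhere\]
\end{proof}

\begin{thm}\label{transfer}
Let $X$ be the space associated with an admissible sequence. Then $\D$ is an algebra under termwise multiplication, and $T\mapsto\Delta T^*$ induces a linear isomorphism $\QA_X\to\D_0/\D_{00}$ that reverses products. Under this isomorphism $\mathfrak L_X$ corresponds to the lattice of closed ideals of $\D$ between $\D_{00}$ and $\D_0$.
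\end{thm}
\begin{proof}
By Proposition \ref{diag}, $t\mapsto D_t$ identifies $\D$ with a closed subalgebra of $\LL_*$, which meets $\K_*$ in $\D_0$ and $\A_*$ in $\D_{00}$. By Proposition \ref{cut}, $S-D_{\Delta S}\in\A_*$ for all $S\in\K_*$. This gives the isomorphism.

For $S\in\LL_*$ and $t\in\D_0$, the definition of $\Delta$ yields $\Delta(SD_t)=(\Delta S)t$ and $\Delta(D_tS)=t(\Delta S)$. So $S$ acts on $\K_*/\A_*$, from either side, exactly as $D_{\Delta S}$ does. The statement about ideals follows.
\end{proof}

\section{Closed ideals}\label{s4}

For $\M\subset\LL(U)$ let $\Lat\M$ be the lattice of closed subspaces of $U$ that are invariant under every member of $\M$. We can now prove the main theorem.

\begin{thm}\label{main}
Let $U$ be a separable Banach space and let $\M\subset\LL(U)$ be any set. There are a closed subspace $X\subset c_0$ and a bounded linear surjection $\Lambda:\K(X)\to U$ with kernel $\A(X)$ such that
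\begin{enumerate}[(i)]
\item the product of any two compact operators on $X$ is approximable;
\item $\mathfrak L_X=\{\Lambda^{-1}(V)\mid V\in\Lat\M\}$.
\end{enumerate}
\end{thm}
\begin{proof}
The unit ball of $\LL(U)$ is separable and metrisable in the strong operator topology. Hence there are contractions $a_1,a_2,\dots$ with $\Lat\{a_k\mid k\in\mathbb N\}=\Lat\M$. Let $W$ be the set of finite words $w=k_1\cdots k_l$ in positive integers, including the empty word. Put $a_w=a_{k_1}\cdots a_{k_l}$ and $|w|=k_1+\dots+k_l$. There are $2^L$ words with $|w|\le L$.

Choose a countable dense subspace $U_0\subset U$ over $\mathbb Q$ (over $\mathbb Q+i\mathbb Q$ if $\mathbb K=\mathbb C$) that is invariant under all $a_k$. Put $\Gamma=W\times(U_0\cap B_U)$ and $\ell^1=\ell^1(\Gamma)$, and define
\[q:\ell^1\to U,\quad qe_{(w,u)}=a_wu,\qquad\qquad\sigma_w:\ell^1\to\ell^1,\quad\sigma_we_{(w',u)}=e_{(ww',u)}.\]
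Then $q$ is a quotient map, each $\sigma_w$ is a weak$^*$-continuous isometry, and $q\sigma_w=a_wq$.

The finitely supported vectors of $\ker q$ are dense in $\ker q$. Indeed, let $y\in\ker q$, let $\eps>0$ be rational, and let $y'$ be a finitely supported rational vector with $\|y-y'\|<\eps$. Then $u=qy'/\eps\in U_0\cap B_U$ and $y'-\eps e_{(\emptyset,u)}\in\ker q$. We may therefore choose $x_n\in B_{\ell^1}$ and $y_n\in B_{\ker q}$, each supported on at most $n$ points, so that every point of $B_{\ell^1}$ is a cluster point of $(x_n)$ and every point of $B_{\ker q}$ is a cluster point of $(y_n)$.

Let $E=\mathbb Ke_0\oplus_1\ell^1$, with predual $c_0(\{0\}\cup\Gamma)$. Put $\delta_n=4^n/M_n$ and
\begin{gather*}
B'_n=\aco\big(B_{\ell^1}\cup\{2^{n-|w|}\sigma_wx_n\mid w\in W\}\cup\{2^{3n-|w|}\sigma_wy_n\mid w\in W\}\big),\\
B_n=\aco(\{\delta_ne_0\}\cup B'_n),\qquad C_n=\aco(\{4^ne_0\}\cup M_nB_{\ell^1}).
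\end{gather*}
The $y_n$ will make the operators that come from $\ker q$ approximable, and the $x_n$ will restrict the action of $\LL(X)$. Only words with $|w|\le3n$ contribute to $B'_n$, and
\begin{equation}\label{bodies}
B_{\ell^1}\subset B'_n\subset8^nB_{\ell^1},\qquad qB'_n\subset2^nB_U,\qquad\sigma_kB'_n\subset2^kB'_n.
\end{equation}
Condition (A1) is immediate. For (A2), enumerate $\Gamma$ and let $P_n$ be the coordinate projection onto $e_0$, the first $n$ points of $\Gamma$, and the supports of $\sigma_wx_k$ and $\sigma_wy_k$ for $k\le n+1$, $|w|\le3k$. Its rank is at most $1+n+2(n+1)^28^{n+1}\le\kappa_n$, and it maps $B_k$ and $C_k$ into themselves for $k\le n+1$. By Remark \ref{c0} we may regard the associated space $X$ as a subspace of $c_0$. By Theorem \ref{transfer} it remains to analyse $\D$.

For $t\in\D$ write
\[t_n(\lambda e_0+x)=\phi_n(\lambda e_0+x)e_0+\lambda z_n+s_nx\qquad(\lambda\in\mathbb K,\ x\in\ell^1),\]
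where $\phi_n\in E^*$, $z_n\in\ell^1$ and $s_n\in\LL(\ell^1)$. The three summands define sequences $t^\phi$, $t^z$ and $t^s$. The projections onto $\mathbb Ke_0$ and $\ell^1$ preserve all the bodies, so these sequences lie in $\D_0$ if $t$ does. From the definition of $|t|_n$ and \eqref{bodies} we read off
\begin{align}
\|\phi_n\|&\le|t|_n,&\sup_{C_n}|\phi_{n+1}-\phi_n|&\le2\delta_n|t|_n,\label{ephi}\\
\|s_n\|&\le|t|_n,&\|s_{n+1}-s_n\|&\le2^{3n+4}M_n^{-1}|t|_n,\label{es}\\
\delta_n\|z_n\|&\le|t|_n,&\|qz_{n+1}-qz_n\|&\le3\cdot2^{-n}|t|_n.\label{ez}
\end{align}
By \eqref{ez}, $\Lambda_0t=\lim_nqz_n$ defines a bounded operator $\D\to U$ that vanishes on $\D_{00}$. For $y\in\ell^1$ let $\hat y$ be the constant sequence with terms $\lambda e_0+x\mapsto\lambda y$. Then $|\hat y|_n\le\delta_n\|y\|$, so $\hat y\in\D_0$. Clearly $\Lambda_0\hat y=qy$.

\medskip
\textbf{Step 1.} \emph{Claim.} The classes of the $\hat y$ are dense in $\D_0/\D_{00}$.
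\smallskip

Let $t\in\D_0$ and $\rho_n=\sup_{k\ge n}|t|_k$, so that $\rho_n\to0$. We have $\phi_k\to0$, the $C_k$ increase, and $\delta_{k+1}\le\delta_k/2$. Thus \eqref{ephi} gives $\sup_{C_n}|\phi_n|\le4\delta_n\rho_n$, whence $\gamma_n(t^\phi_n)\le4\rho_n$. Likewise $s_k\to0$, and \eqref{es} gives
\[\gamma_n(t^s_n)\le|t|_n+M_n\|s_{n+1}\|\le\rho_n+\rho_n\sum_{k>n}2^{3k+4}M_n/M_k\le2\rho_n.\]
So $t^\phi,t^s\in\D_{00}$ by \eqref{trunc}. The $n$th term of $t^z-\hat z_n$ is zero. Hence \eqref{trunc} and \eqref{ez} yield
\[\dist(t^z-\hat z_n,\D_{00})\le\rho_n+\delta_n\|z_n\|\le2\rho_n.\]

\textbf{Step 2.} \emph{Claim.} $\Lambda_0$ induces an isomorphism of $\D_0/\D_{00}$ onto $U$.
\smallskip

Since $8^ny_n\in B_n$, \eqref{trunc} gives $\dist(\hat y_n,\D_{00})\le2^{-n}+\delta_n$. Passing to cluster points, we see that $\hat y\in\D_{00}$ for every $y\in\ker q$. Therefore $qy\mapsto\hat y+\D_{00}$ is a well-defined bounded operator $U\to\D_0/\D_{00}$. It has dense range by Step 1, and $\Lambda_0$ induces a bounded left inverse of it. This proves the claim.

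Put $\Lambda T=\Lambda_0\Delta T^*$ for $T\in\K(X)$. Then $\Lambda$ is onto and has kernel $\A(X)$. Part (i) holds because $\hat y\hat y'=0$ for all $y,y'\in\ell^1$.

\medskip
\textbf{Step 3.} \emph{Claim.} For a closed subspace $V\subset U$, the set $\D_0\cap\Lambda_0^{-1}(V)$ is an ideal of $\D$ if and only if $V\in\Lat\M$.
\smallskip

By \eqref{bodies} the constant sequence $0\oplus\sigma_k$ belongs to $\D$, and $\Lambda_0((0\oplus\sigma_k)\hat y)=a_kqy$. So the condition is necessary.

Conversely, let $V\in\Lat\M$ and $t\in\D$. By Step 2 it suffices to check that $\Lambda_0(\hat xt)$ and $\Lambda_0(t\hat x)$ lie in $V$ whenever $x\in B_{\ell^1}$ and $qx\in V$. The first vector is $\lim_n\phi_n(e_0)qx\in V$. The second is $qsx$, where $s=\lim_ns_n$ exists in norm by \eqref{es}. Since $2^nx_n\in B'_n$, $s_nB'_n\subset\|t\|B'_n$ and $q\sigma_wy_n=0$, we have
\[qs_nx_n\in\|t\|\aco\big(2^{-n}B_U\cup\{a_wqx_n\mid w\in W\}\big).\]
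The $a_w$ are contractions and $a_wqx\in V$. Hence
\[\dist(qs_nx_n,V)\le\|t\|\max\{2^{-n},\|x_n-x\|\}.\]
Letting $x_n\to x$ along a subsequence gives $qsx\in V$. This proves the claim, and with it (ii).
\end{proof}

\begin{cor}\label{char}
The following are equivalent for a lattice $\mathfrak L$.
\begin{enumerate}[(i)]
\item $\mathfrak L\cong\mathfrak L_X$ for a closed subspace $X\subset c_0$.
\item $\mathfrak L\cong\mathfrak L_X$ for a Banach space $X$ with separable dual.
\item $\mathfrak L\cong\Lat\M$ for a set $\M$ of operators on a separable Banach space.
\end{enumerate}
\end{cor}
\begin{proof}
Only (ii)$\Rightarrow$(iii) remains. If $X^*$ is separable, then $\K(X)$ embeds into the separable space $C(B_{X^{**}}\times B_{X^*})$, where the balls carry their weak$^*$ topologies. Take $U=\QA_X$, and let $\M$ consist of the left and right multiplications by members of $\LL(X)$.
\end{proof}

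\begin{ex}
In each of the following cases $X\subset c_0$ and $\QA_X^2=\{0\}$. In particular, the question in \cite[Remark 4.2]{W} has a positive answer.
\begin{enumerate}[(i)]
\item For $\M=\{0\}$, every closed subspace between $\A(X)$ and $\K(X)$ is an ideal of $\LL(X)$. For $\M=\LL(U)$, no closed ideal of $\LL(X)$ lies strictly between them. In both cases $\QA_X$ can be any separable Banach space.
\item Let $(\Sigma,\le)$ be a countable partially ordered set, let $U=\ell^2(\Sigma)$, and let $\M$ consist of the matrix units $e_j\mapsto e_i$ with $i\le j$. Then $\mathfrak L_X$ is the lattice of downward closed subsets of $\Sigma$. This covers $\mathcal P(\mathbb N)$ and all finite distributive lattices.
\item Let $U=L^2(0,1)$, and let $\M$ consist of all operators leaving each $L^2(0,a)$ invariant. Then $\mathfrak L_X$ is order isomorphic to $[0,1]$.
\end{enumerate}
\end{ex}

\section{Radical algebras of compact operators}\label{s5}

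We next prescribe a non-trivial product on $\QA_X$. In this section $H$ is a separable Hilbert space, which is assumed to be complex if $\dim H=\infty$. Furthermore, $\B\subset\K(H)$ is a closed subalgebra consisting of quasinilpotent operators.

By the theorems of Lomonosov and Ringrose, $\B$ leaves a maximal nest invariant, and for each $b\in\B$ the norms of the block diagonals of $b$ along the finite subnests decrease to $0$. See \cite[Chapter 7]{RR} and \cite[Chapter 3]{Dav}. In finite dimensions this is just strict triangularisation. We use the following standard consequence.

\begin{lem}\label{renorm}
There are equivalent Hilbert norms $|\cdot|_j$ on $H$ whose operator norms satisfy $|b|_j\le\|b\|$ and $\lim_j|b|_j=0$ for all $b\in\B$.
\end{lem}
\begin{proof}
Let $F\subset\B$ be finite and $\eps>0$. Choose a finite subnest whose consecutive orthogonal differences $\Pi_1,\dots,\Pi_r$ satisfy $\|\Pi_ib\Pi_i\|<\eps$ for $b\in F$. Put $G_z=\sum_iz^{-i}\Pi_i$, complexifying $H$ if necessary. For $b\in\B$,
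\[G_zbG_z^{-1}=\sum_{i\le k}z^{k-i}\Pi_ib\Pi_k\]
is a polynomial in $z$ of norm $\|b\|$ on the unit circle. So its norm is at most $\|b\|$ for $0<z<1$. For small $z$ and $b\in F$ the norm is less than $\eps$. Use the norms $x\mapsto|G_zx|$, letting $F$ exhaust a countable dense subset of $\B$ and $\eps\to0$.
\end{proof}

\begin{thm}\label{algebra}
There is a Banach space $X$ with separable dual such that $\QA_X$ and $\B$ are isomorphic as Banach algebras. If $\dim H<\infty$, one can take $X\subset c_0$.
\end{thm}
\begin{proof}
By passing to transposes, it suffices to obtain an isomorphism that reverses products.

\medskip
\textbf{Step 1.} \emph{Claim.} $\B$ can be represented isometrically by compact operators on a separable Hilbert space $E$, with a countable family $\mathcal V$ of closed invariant subspaces, so that every compact quasinilpotent operator leaving all $V\in\mathcal V$ invariant belongs to $\B$.
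\smallskip

Write $\B=\bigcap_{l\in\mathbb N}\ker\varphi_l$ with $\varphi_l\in\K(H)^*$. Here $\varphi_l(b)=\sum_i\lambda_{li}(bx_{li}\,|\,y_{li})$ for unit vectors $x_{li},y_{li}$ and summable $\lambda_{li}\ge0$. Choose $1\le c_i\to\infty$ so slowly that $\sum_i\lambda_{li}c_i^2<\infty$ for every $l$. Start with the original norm of $H$ and repeat each norm of Lemma \ref{renorm} finitely often. In this way we may assume that $|\cdot|_1=|\cdot|$ and $c_i^{-1}|\cdot|\le|\cdot|_i\le c_i|\cdot|$.

Let $E$ be the $\ell^2$-sum of the spaces $(H,|\cdot|_i)$. If $\dim H<\infty$, we only need and only use the indices $i\le\dim H$. The diagonal action of $\B$ on $E$ is isometric and compact, and $x_l:=(\lambda_{li}^{1/2}x_{li})_i\in E$. Let $\mathcal V$ consist of the summands, the diagonals $\{(x,x)\mid x\in H\}$ in each pair of summands, and the spaces $\overline{\B x_l}$ and $\overline{\B x_l}+\mathbb Kx_l$.

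An operator $t$ as in the claim acts on all summands as one and the same $t_0\in\K(H)$. Being quasinilpotent, it vanishes on the quotient $(\overline{\B x_l}+\mathbb Kx_l)/\overline{\B x_l}$, which has dimension at most one. So $tx_l\in\overline{\B x_l}$. The bounded functional $(z_i)\mapsto\sum_i\lambda_{li}^{1/2}(z_i\,|\,y_{li})$ annihilates $\B x_l$, and hence $\varphi_l(t_0)=0$ for all $l$. Thus $t_0\in\B$.

\medskip
\textbf{Step 2.} \emph{Claim.} There are equivalent Hilbert norms $\|\cdot\|_j$ on $E$ such that $\|b\|_j\le\|b\|$ for $b\in\B$ and
\begin{equation}\label{Bis}
\B=\{t\in\K(E)\mid\|t\|_j\to0\}.
\end{equation}

Let $(V_j)$ list each member of $\mathcal V$ infinitely often. Let $|\cdot|_j$ now be the norms that Lemma \ref{renorm} provides on $E$, with distance functions $\dist_j$. Put
\[\|x\|_j^2=|x|_j^2+r_j^2\dist_j(x,V_j)^2.\]
Then $\|b\|_j\le|b|_j$ for $b\in\B$, as $V_j$ is invariant. For $x\in V_j$ and any operator $t$ we have $r_j\dist_j(tx,V_j)\le\|t\|_j|x|_j$. So if the $r_j$ grow fast enough, then $\|t\|_j\to0$ forces $t$ to leave every $V\in\mathcal V$ invariant. It also forces $t$ to be quasinilpotent, and Step 1 gives \eqref{Bis}.

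\medskip
\textbf{Step 3.} \emph{Claim.} There is an admissible sequence in $E$ with $\D_0/\D_{00}\cong\B$.
\smallskip

Let $\|\cdot\|_0$ be the norm of $E$, and write $\|x\|_j=\|G_jx\|$ with $G_j$ invertible. By \cite[Section 1]{Ar} there is a sequence of positive finite-rank contractions that tends strongly to $I_E$ and asymptotically commutes in norm with each $G_j$. From it select a subsequence $P^{(j)}$ with $\|P^{(j)}\|_k\le2$ for $k\le j$.

Let $n\mapsto j(n)$ be a non-decreasing surjection of $\mathbb N$ onto $\mathbb N\cup\{0\}$. We let it increase so slowly that $n^{-1}\|\cdot\|\le\|\cdot\|_{j(n)}\le n\|\cdot\|$, and that for each $j$ there is $n\ge\operatorname{rank}P^{(j)}$ with $j(n)=j(n+1)=j$. Let $B_n$ be the unit ball of $\|\cdot\|_{j(n)}$ and put $C_n=M_nB_n$. This sequence is admissible.

For $t\in\D$ we have $\|t_{n+1}-t_n\|\le3n^2|t|_n/M_n$. Hence $t\mapsto t_\infty:=\lim_nt_n$ is a bounded homomorphism that vanishes on $\D_{00}$. Let $t\in\D_0$. Then $t_\infty$ is compact and
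\[\|t_\infty\|_{j(n)}\le|t|_n+n^2\|t_\infty-t_n\|\to0,\]
so $t_\infty\in\B$ by \eqref{Bis}. Conversely, every constant sequence from $\B$ lies in $\D_0$. Finally,
\[\gamma_n(t_n-t_\infty)\le|t|_n+n^2M_n\sum_{k>n}3k^2|t|_k/M_k\to0.\]
By \eqref{trunc}, $t$ is congruent modulo $\D_{00}$ to the constant sequence $t_\infty$. This proves the claim. Theorem \ref{transfer} and Remark \ref{c0} complete the proof.
\end{proof}

Every finite-dimensional nilpotent algebra acts faithfully on its unitisation, and so it is isomorphic to $\QA_X$ for some $X\subset c_0$. For example, $z\mathbb K[z]/(z^{n+1})$ gives an algebra $\QA_X$ whose closed ideals form a chain with exactly $n+1$ members. Theorem \ref{algebra} also applies to the closed algebra generated by the Volterra operator on complex $L^2(0,1)$.

\section{Quasi $p$-nuclear and Sinha-Karn $p$-compact operators}\label{s6}

An operator $T$ belongs to $\QN_p$ if $\|Tx\|\le(\sum_k|x_k^*(x)|^p)^{1/p}$ for all $x$ and some functionals with $\sum_k\|x_k^*\|^p<\infty$. It belongs to $\SK_p$ if and only if $T^*\in\QN_p$. Both classes increase with $p$. We need the following known results.

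\begin{fact}\label{facts}
\begin{enumerate}[(i)]
\item If $T\in\QN_p$, then $T^*\in\SK_p$; see \cite[Section 3]{W}.
\item Let $2\le q,r<\infty$ and $1/q+1/r\ge1/2$. Products of a member of $\QN_q$ and a member of $\QN_r$ are approximable, and the same holds for $\SK_q$ and $\SK_r$. This comes from the Persson-Pietsch multiplication rule; see \cite[Section 4]{W}.
\item If $2<p,r<\infty$, $T\in\SK_p$ and $S\in\QN_r$, then $TS$ is approximable \cite[Lemma 5.6]{W}.
\item The Gelfand numbers satisfy $c_{2n-1}(TS)\le c_n(T)c_n(S)$, and so do the Kolmogorov numbers $d_n$. Moreover $d_n(T^*)=c_n(T)$, the $n$th approximation number of $T$ is at most $2\sqrt n\min\{c_n(T),d_n(T)\}$, and $T$ is approximable if and only if $T^*$ is \cite[Chapter 11]{P}.
\item Every compact operator factors through a closed subspace of $c_0$ \cite{T}.
\item (Davie; see \cite[Theorem 2.d.3]{LT}.) There is a matrix $A=(a_{kl})$ with $A^2=0$ and $\sum_ka_{kk}\ne0$, such that the numbers $\lambda_k=\sup_l|a_{kl}|>0$ satisfy $\sum_k\lambda_k^s<\infty$ for all $s>2/3$.
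\end{enumerate}
\end{fact}

After permuting the indices we may assume that $(\lambda_k)$ is non-increasing. Then $k^{3/2-\eta}\lambda_k\to0$ for each $\eta>0$. For a positive sequence $\omega$ with $\omega_k\lambda_k\to0$, let $Y(\omega)$ be the closure in $c_0$ of $\{\omega Ax\mid x\in\ell^1\}$, where $\omega$ acts by coordinatewise multiplication. The next lemma is a form of Reinov's factorisation argument \cite{R}, as used in \cite[Proposition 4.3]{W}.

\begin{lem}\label{davie}
If $\omega'/\omega$ is bounded and $\sum_k1/\omega'_k<\infty$, then multiplication by $\omega'/\omega$ is a non-approximable operator $Y(\omega)\to Y(\omega')$.
\end{lem}
\begin{proof}
The functional $\Phi(T)=\sum_k(T\omega Ae_k)_k/\omega'_k$ is bounded on $\LL(Y(\omega),Y(\omega'))$. Its value at the multiplication operator is $\sum_ka_{kk}\ne0$. For $f\in Y(\omega)^*$ and $x\in\ell^1$ we have $\Phi(f\otimes\omega'Ax)=f(\omega A^2x)=0$. So $\Phi$ annihilates the approximable operators.
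\end{proof}

We shall split this multiplication into factors whose decay oscillates on widely separated scales. Separated scales are a familiar source of closed ideals on classical spaces; see, for example, \cite{JS}.

\begin{thm}\label{QN}
There is a closed subspace $X\subset c_0$ with the following property. Whenever $2\le q<p<\infty$, there are algebraic ideals $\I_\Sigma$ and $\J_\Sigma$ of $\LL(X)$, increasing with $\Sigma\subset\mathbb N$, such that
\[\QN_q(X)\subset\I_\Sigma\subset\QN_p(X),\qquad\SK_q(X)\subset\J_\Sigma\subset\SK_p(X),\]
and such that $\Sigma\not\subset\Sigma'$ implies
\[\I_\Sigma\not\subset\overline{\I_{\Sigma'}+\SK_p(X)}\qquad\text{and}\qquad\J_\Sigma\not\subset\overline{\J_{\Sigma'}+\QN_p(X)}.\]
\end{thm}
\begin{proof}
Fix rationals $b,\eta>0$ with $b+11\eta<1/2$. Partition $\mathbb N$ into infinite sets $L_1,L_2,\dots$, and let $n_1<n_2<\cdots$ be integers. Put $\theta^j_k=k^{-6\eta}$ if $n_s\le k<n_{s+1}$ for some $s\in L_j$, and $\theta^j_k=1$ otherwise. Define
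\[\beta^j_k=k^{-b}\theta^j_k,\qquad\alpha^j_k=k^{-1/2+b+5\eta}/\theta^j_k\le k^{-1/2+b+11\eta}.\]
If the $n_s$ increase fast enough, then for $i\ne j$ and $s\in L_i$ we have
\begin{equation}\label{osc}
\sup_{k\ge n_s}\beta^i_k\cdot\sup_{k\ge n_s}\alpha^j_k\le n_s^{-b-6\eta}\,n_s^{-1/2+b+5\eta}=n_s^{-1/2-\eta}.
\end{equation}

For each $j$ start from $Y((k^{3/2-\eta}))$ and multiply successively by $(k^{-\eta})$, $\alpha^j$, $(k^{-\eta})$, $\beta^j$ and $(k^{-\eta})$. This gives compact operators $D_1$, $V_j$, $D_2$, $\widetilde T_j$ and $D_3$ between spaces of the form $Y(\omega)$. The final weight is $(k^{1+\eta})$, so $D_3\widetilde T_jD_2V_jD_1$ is not approximable by Lemma \ref{davie}. Factor $D_l^*=F_lG_l$ through closed subspaces of $c_0$, and put
\[T_j=\widetilde T_jD_2,\qquad R_j=G_2\widetilde T_j^*F_3,\qquad W_j=G_1V_j^*F_2.\]
Then $T_jV_j$ is not approximable. Neither is $W_jR_j$, since $F_1W_jR_jG_3$ is the adjoint of the fivefold product.

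Let $X$ be the $c_0$-sum of the domains and ranges of $T_j$, $V_j$, $R_j$ and $W_j$, taken over all $j$, $b$ and $\eta$. We regard all these operators as acting on $X$. The $n$th Gelfand number of multiplication by a positive sequence is at most the supremum of its terms from the $n$th on. Thus \eqref{osc} and Fact \ref{facts}.(iv) show that, for fixed $b$ and $\eta$,
\begin{equation}\label{cross}
T_i\LL(X)V_j\subset\A(X)\quad\text{and}\quad W_j\LL(X)R_i\subset\A(X)\qquad(i\ne j).
\end{equation}

Given $2\le q<p$, choose $b$ and $\eta$ with $1/p<b<b+11\eta<1/q$. Then choose $2<r<\infty$ with $1/2-1/q<1/r<1/2-b-11\eta$. We have $\beta^j\in\ell^p$ and $\alpha^j\in\ell^r$. Hence $T_j\in\QN_p$, $V_j\in\QN_r$, $R_j\in\SK_p$ and $W_j\in\SK_r$. Let $\I_\Sigma$ be the ideal generated by $\QN_q(X)$ and $\{T_j\mid j\in\Sigma\}$. Let $\J_\Sigma$ be the ideal generated by $\SK_q(X)$ and $\{R_j\mid j\in\Sigma\}$.

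Take $j\in\Sigma\setminus\Sigma'$. By \eqref{cross} and Fact \ref{facts}.(ii)--(iii), the closed ideal $\{T\mid T\LL(X)V_j\subset\A(X)\}$ contains $\I_{\Sigma'}+\SK_p(X)$. It does not contain $T_j$. In the same way, $\{T\mid W_j\LL(X)T\subset\A(X)\}$ contains $\J_{\Sigma'}+\QN_p(X)$ but not $R_j$.
\end{proof}

\begin{remark}
By Theorem \ref{QN}, the maps $\Sigma\mapsto\overline{\I_\Sigma}$ and $\Sigma\mapsto\overline{\J_\Sigma}$ are order embeddings of $\mathcal P(\mathbb N)$ into $\mathfrak L_X$. The ideals $\overline{\I_\Sigma}$ and $\overline{\J_{\Sigma'}}$ are incomparable for all non-empty $\Sigma$ and $\Sigma'$, and they are nilpotent modulo $\A(X)$ by \cite[Lemma 5.3]{W}. Closures in the ideal norms are contained in the uniform closures. So $\mathcal P(\mathbb N)$ also embeds into the lattices of closed ideals of the algebras $\QA_X^{\QN_p}$ and $\QA_X^{\SK_p}$ of \cite{W}, the quotients of $\QN_p(X)$ and $\SK_p(X)$ by the closures of the finite-rank operators in these norms. A strictly decreasing sequence of proper subsets of $\mathbb N$ recovers \cite[Theorem 5.7]{W}.

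No larger order structure is possible in $\QA_X$ when $X\subset c_0$. Indeed, if $(O_k)$ is a countable base of $\QA_X$, then $V\mapsto\{k\mid V\cap O_k\ne\emptyset\}$ is an order embedding of the closed subsets of $\QA_X$ into $\mathcal P(\mathbb N)$.
\end{remark}

\section{Concluding example and problems}\label{s7}

The space in \cite[Theorem 1.1]{AC} that solves \cite[Problem 1.e.9]{LT} contains $\ell^1$. The simplest admissible sequence gives an example inside $c_0$.

\begin{ex}
There is a closed subspace $X\subset c_0$ that fails the compact approximation property, and hence the AP, although $\K(X)=\A(X)$.
\end{ex}
\begin{proof}
Take $Y=\mathbb K$, $B_n=B_{\mathbb K}$ and $C_n=2^nB_{\mathbb K}$. Then $|t|_n=\max\{|t_n|,2^{n-1}|t_{n+1}-t_n|\}$. For $t\in\D_0$ it follows that $2^nt_n\to0$, so $\D_0=\D_{00}$ by \eqref{trunc}. Hence $\QA_X=\{0\}$.

For $T\in\LL(X)$ let $\beta(T)$ be the limit of the scalar sequence $\Delta T^*$. Then $\beta(I_X)=1$ and $\beta$ vanishes on $\K(X)$. Proposition \ref{diag}.(ii) gives $|\beta(T)|\le8\sum_n2^{-n}\|T|_{X_n}\|$. So $\beta$ is continuous for uniform convergence on the compact set $\bigcup_n2^{-n/2}B_{X_n}$, and $I_X$ is not a limit of compact operators on this set.
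\end{proof}

Corollary \ref{char} describes all the lattices $\mathfrak L_X$ for spaces with separable dual. For the algebras $\QA_X$ themselves, Theorems \ref{main} and \ref{algebra} give sufficient conditions only.

\begin{qu}
Each $\QA_X$ is a radical quotient of a closed algebra of compact operators. Is every separable Banach algebra with this property isomorphic to some $\QA_X$?
\end{qu}

\begin{qu}
Does Theorem \ref{main} hold for non-separable $U$ if $X$ is allowed to be an arbitrary Banach space? Is there a similar exact description for $\QA_X^{\QN_p}$ and $\QA_X^{\SK_p}$ when $p\ne2$?
\end{qu}

\end{document}
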